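\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{TMain}{Theorem \ref{T:Main}}
\newtheorem*{THeight}{Theorem \ref{T:Height}}
\newtheorem*{TIsotopy}{Theorem \ref{T:Isotopy}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}
\newcommand\T{\mathcal{T}}
\newcommand\lk{\operatorname{lk}}

\begin{document}

\title{How hard is it to compress a one-sided surface?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haken showed how to decide whether a two-sided surface in a 3-manifold is incompressible, and Lackenby showed that incompressibility can be certified in polynomial time. We prove that the corresponding problem for one-sided surfaces is PSPACE-hard, even for spanning surfaces of knots in $S^3$. Unless $\mathrm{NP}=\mathrm{PSPACE}$, neither geometric compressibility nor geometric incompressibility has such certificates.

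The proof develops Kindred's idea of trapping trivial M\"obius bands in a spanning surface. As an application, we show that it is PSPACE-hard to decide whether two closed connected surfaces in $S^3$ are isotopic.
\end{abstract}

\maketitle

\section{Introduction}

Algorithms for 3-manifolds often cut along incompressible surfaces, so one needs a way to recognize such surfaces. For two-sided surfaces this is well understood. The loop theorem identifies incompressibility with $\pi_1$-injectivity, normal surface theory decides it \cite{haken,jo}, and Lackenby proved that it has certificates which can be checked in polynomial time \cite{lackenby21}; see also \cite{lackenby26}.

For a one-sided surface, the same tools test $\pi_1$-injectivity. They do not test \emph{geometric} incompressibility, the absence of an embedded compressing disk, which is a strictly weaker property. It is the geometric property that one gets by minimizing genus. To our knowledge, it has remained open whether this property can be recognized, or certified, efficiently.

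Kindred recently showed that a Murasugi sum of geometrically essential spanning surfaces can be compressible \cite{kindred}. His example begins with a boundary sum of trivial M\"obius bands, or \emph{kinks}. He plumbs on annuli that prevent the kinks from being removed, and he studies a hypothetical compressing disk by working through its subdisks in order of \emph{height}. Our starting point is that kinks which are trapped in this manner may still be able to move. We build surfaces in which trapped kinks behave like the pieces of a sliding puzzle, and which compress exactly when the puzzle can be solved.

\begin{TMain}
It is PSPACE-hard to decide whether a spanning surface for a knot in $S^3$ is geometrically incompressible. It is also PSPACE-hard to decide whether it is geometrically essential.
\end{TMain}

Thus, unless $\mathrm{NP}=\mathrm{PSPACE}$, these problems lie in neither NP nor coNP. The construction also has a consequence that needs no assumption from complexity theory.

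\begin{THeight}
For each even $p\geq2$ there are a knot, a geometrically compressible spanning surface $F$, and a union $\T$ of disjoint tori in the knot exterior, all of size polynomial in $p$, such that $\T$ cuts every compressing disk for $F$ that is transverse to it into subdisks of which one has height at least $2^{p/2}/(2\beta_1(F))-1$.
\end{THeight}

Finally, we apply the construction to a question that does not mention one-sided surfaces: when are two closed surfaces in $S^3$ isotopic? For tori this is the equivalence problem for knots, and Baroni gave an algorithm in genus two \cite{baroni}. We obtain a lower bound for the general problem.

\begin{TIsotopy}
It is PSPACE-hard to decide whether two closed connected surfaces in $S^3$ are ambient isotopic. The same holds for two spanning surfaces of a knot.
\end{TIsotopy}

The closest earlier result that we know is the theorem of Burton, de Mesmay and Wagner that it is NP-hard to decide whether a 3-manifold contains a nonorientable surface of a given genus \cite{bmw}. We know of no earlier hardness result for the problems above. Our theorems are lower bounds only; we do not prove that these problems lie in PSPACE.

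In \S\ref{S:Background} we review spanning surfaces and the sliding puzzle. In \S\ref{S:Tools} we develop tools for moving kinks and for trapping them, and we try them out on two small links. In \S\ref{S:Main} we prove Theorems \ref{T:Main} and \ref{T:Height}; both follow from Proposition \ref{P:Main}. In \S\ref{S:Isotopy} we turn to closed surfaces.

\section{Background}\label{S:Background}

\subsection{Spanning surfaces}

\begin{definition}
A {\bf spanning surface} for a link $L\subset S^3$ is a compact embedded surface $F$ with $\partial F=L$ and without closed components. It may be disconnected or nonorientable. Its {\bf slope} on a component $L_i$ is the linking number of $L_i$ with a parallel copy of $L_i$ in $F$.
\end{definition}

\begin{notation}
We write $\nu$ for a closed regular neighborhood, and we pass freely between $F$ and its part in the link exterior. As input to an algorithm, a surface is a list of triangles in $\mathbb{R}^3\subset S^3$ with integer vertices. Our surfaces lie in cubical grids of polynomial size, so the results also hold for subcomplexes of triangulations of $S^3$.
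\end{notation}

Suppose that we attach a band to $F$, joining distinct boundary components $K_1,K_2$ of slopes $s_1,s_2$. The band and collars of $K_1,K_2$ form a pair of pants. Its Seifert form shows that the new boundary component has slope
\begin{equation}\label{E:Add}
s_1+s_2+2\lk(K_1,K_2).
\end{equation}

\begin{rem}\label{R:Surgery}
To {\bf surger} $F$ along a disk $D\subset S^3\setminus L$ with $D\cap F=\partial D$, replace an annulus around $\partial D$ by two copies of $D$, and then discard the closed component, if there is one. This preserves slopes and does not decrease $\chi$. It increases $\chi$ if $\partial D$ bounds no disk in $F$. By surgering along innermost disks we can make $F$ miss any sphere that misses $L$, or remove trivial circles of intersection with any surface that misses $L$.
\end{rem}

We also use state surfaces \cite{ozawa,ak}. Place a link on the projection sphere, except that at each crossing the overpass and underpass run along the top and bottom of a small crossing ball. A {\bf state} $x$ chooses a smoothing at each crossing. The {\bf state surface} $S_x$ consists of a half-twisted band in each crossing ball, together with disjoint disks bounded by the smoothed circles. We always put these disks \emph{below} the projection sphere.

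\subsection{Geometrically essential surfaces}

\begin{definition}
A {\bf compressing disk} for $F$ is an embedded disk $D\subset S^3\setminus L$ such that $D\cap F=\partial D$ and $\partial D$ bounds no disk in $F$. If there is none, $F$ is {\bf geometrically incompressible}. Following \cite{kindred}, $F$ is {\bf geometrically essential} if, in addition, no $\partial$-compression in the link exterior turns $F$ into another spanning surface.
\end{definition}

Geometrically incompressible one-sided surfaces have been studied through classifications in particular manifolds, such as lens spaces \cite{bw,rubinstein} and 2-bridge knot exteriors \cite{ht}, and more recently in Sol manifolds \cite{dw}. Jaco, Rubinstein, Spreer and Tillmann gave algorithms that find the largest Euler characteristic of a surface with a prescribed boundary slope \cite{jrst}. This does not decide incompressibility, since a geometrically essential surface need not maximize $\chi$; see Example \ref{Ex:K23}. For NP-hardness results on other questions about 3-manifolds, see for instance \cite{aht,lackenby17,tt}.

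\subsection{Sliding tokens}

The following puzzle is due to Hearn and Demaine \cite{hd}.

\begin{definition}
Let $G=(V,E)$ be a finite simple graph, and place a token on each vertex of an independent set $I$. A {\bf slide} moves one token along an edge, so that the occupied set remains independent. Call $I$ {\bf augmentable} if some sequence of slides takes it to an independent set that is not maximal.
\end{definition}

The {\bf solution graph} of a Boolean formula has the satisfying assignments as its vertices. Two are adjacent if they differ in one variable.

\begin{theorem}[Gopalan--Kolaitis--Maneva--Papadimitriou \cite{gkmp}]\label{T:GKMP}
It is PSPACE-complete to decide whether two satisfying assignments of a 3-CNF formula are connected in its solution graph. For each even $p$, there is a 3-CNF formula with $p$ variables and $O(p^2)$ clauses whose solution graph is a path of length at least $2^{p/2}$.
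\end{theorem}

The next reduction is a variant of one in \cite{ito}.

\begin{prop}\label{P:SAT}
From a 3-CNF formula and satisfying assignments $a,b$, one can construct in polynomial time a graph $G$ without isolated vertices and independent sets $I_a,I_b$ such that:
\begin{enumerate}
\item $I_b$ is not maximal.
\item If $a$ and $b$ are connected in the solution graph, then $I_a$ slides to $I_b$.
\item If $r$ slides take $I_a$ to a non-maximal set, then $a$ and $b$ are at distance at most $r$ in the solution graph.
\end{enumerate}
\end{prop}

\begin{proof}
Discard any clause that contains a variable and its negation. For each variable, take a clique on its two literals. For each clause, take a clique with one vertex for each literal occurring in it, and join that vertex to the opposite literal. Let $k$ be the number of cliques. An independent set of size $k$ in this graph is a satisfying assignment together with a choice of a true literal in each clause. Choose such sets $I_a$ and $I_b$ for $a$ and $b$. Finally, add a vertex $z$ adjacent to the literals that are false under $b$. Then $I_b\cup\{z\}$ is independent, proving (1).

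If two satisfying assignments differ in one variable, each clause has a literal that is true under both. Slide the clause tokens to these literals, and then slide the token of that variable. This proves (2).

For (3), as long as $z$ is unoccupied, the tokens describe a satisfying assignment, and each slide changes at most one variable. If $z$ is never occupied, then it is the only vertex that could be added at the end, so the final assignment is $b$. Otherwise, just before a token first enters $z$, the assignment differs from $b$ in exactly one variable.
\end{proof}

For $A\subset V$, write $e(A)$ for the number of edges with both ends in $A$, and set $\varphi(A)=|A|-e(A)$.

\begin{prop}\label{P:Forest}
Let $I$ be independent, and let $I=A_0,A_1,\dots,A_r$ be sets of vertices, each obtained from the last by adding or deleting one vertex. Suppose that $\varphi(A_m)\geq|I|$ for all $m$, and that $\varphi(A_r)>|I|$. Then at most $r$ slides take $I$ to a non-maximal set.
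\end{prop}

\begin{proof}
Truncate the sequence so that $\varphi(A_m)=|I|$ for $m<r$. Adding a vertex with $d$ neighbors in a set changes $\varphi$ by $1-d$. So every step but the last adds or deletes a leaf, and for $m<r$ the set $A_m$ induces a forest with $|I|$ trees. Keep one token in each tree: before an occupied vertex is deleted, slide its token to a neighbor in its tree. These slides are legal because distinct trees are not adjacent.

The last step adds an isolated vertex or deletes a vertex of degree at least two. Hence $A_r$ induces a forest with more than $|I|$ trees, which contains all the tokens. Any vertex of an unoccupied tree can be added to the occupied set.
\end{proof}

\section{Kinks, pins and slopes}\label{S:Tools}

\subsection{Slopes and height}

Let $\gamma$ be a closed 1-manifold in a torus $T$ that is nonzero in $H_1(T;\mathbb{Z}/2)$. It has an odd number of essential components, and we call their common slope the {\bf slope} of $\gamma$. The following observation underlies the work of Bredon and Wood \cite{bw}; compare \cite{ht,jrst}.

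\begin{prop}\label{P:Saddle}
Suppose that surgery along a band in $T$ changes the slope of $\gamma$. Then $\gamma$ has one essential component, and the band joins its two sides. Any such band turns that component into a single curve, whose slope has intersection number $2$ with the old one. The trace of this surgery is a M\"obius band with a hole, bounded by the two essential curves.
\end{prop}

\begin{proof}
If some side of an essential component is not met by the band, then a parallel curve on that side misses the new 1-manifold, and the slope is unchanged. The band has only two ends, so the first claim follows. A band that joins opposite sides has nonorientable trace, and the new curve runs along both of its edges in the same direction. It therefore crosses a parallel copy of the old curve twice, with the same sign.
\end{proof}

\begin{definition}[\cite{kindred}; compare \cite{ozawa}]
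Disjoint properly embedded arcs cut a disk into {\bf subdisks}. The outermost ones have {\bf height} $0$. Those that become outermost when these are deleted have height $1$, and so on. If a single subdisk is left at the end, it receives the next height. When a disk is cut by a transverse surface, we use the arcs of intersection and ignore the circles.
\end{definition}

\subsection{Moving kinks}

We need isotopies that fix a region where bands will be attached later.

\begin{definition}
Write $N=\nu L=\bigsqcup_iN_i$. A {\bf base} for $L$ is a compact 3-manifold $Z\subset S^3$ that meets each $N_i$ in one slab between two meridian disks. Let $X$ be the closure of $S^3\setminus(N\cup Z)$, and let $\Omega_i$ be the annulus $X\cap N_i$.

Consider spanning surfaces that agree in $Z$, meet $N$ in a collar of $L$, and meet each $\Omega_i$ in one spanning arc. Write $F\approx F'$ if $F\cap X$ and $F'\cap X$ are isotopic in $X$, by an isotopy that moves the boundary only within the annuli $\Omega_i$.

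To {\bf add a kink} to $F$ on $L_i$, attach a band in $\Omega_i$ that joins the two sides of the arc $F\cap\Omega_i$, and push it into $X$.
\end{definition}

Up to isotopy there are two such bands, distinguished by the order of their ends along the arc, and they are mirror images. By Proposition \ref{P:Saddle}, one changes the slope by $+2$ and the other by $-2$. We call the kink positive or negative accordingly. Either one lowers $\chi$ by $1$, and amounts to a boundary sum with a trivial M\"obius band.

\begin{rem}\label{R:Fix}
If $F\approx F'$ and the two surfaces agree in $N$, then they are related by an ambient isotopy that fixes $N\cup Z$. Indeed, each component of the space of spanning arcs of an annulus with fixed endpoints is contractible.
\end{rem}

Now take a diagram, possibly disconnected. Attach a union $R$ of disjoint bands to its link from above, away from the crossing balls. The surfaces $S_x\cup R$ all span the same link $L$. Let $Z$ be a base for $L$ that lies above the projection sphere and misses the crossing balls. The next fact is a relative version of a familiar property of state surfaces; see \cite{ak}.

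\begin{prop}\label{P:Switch}
Suppose that states $x$ and $y$ differ at one crossing $c$, and that $y$ has one circle fewer than $x$. Then $S_y\cup R$ is obtained from $S_x\cup R$, up to $\approx$, by adding a kink on the component $L_i$ that passes under at $c$.
\end{prop}

\begin{proof}
In $S_y$, both ends of the band at $c$ lie on one state disk $D$. The state disks cut the region below the projection sphere and outside the crossing balls into balls. In one of these, the underpass at $c$ and an arc of $D$ bound a disk $\delta$. As one follows the underpass, the direction pointing into $S_y$ makes one full turn: down, to one side, up, to the other side, and down again. So $\delta$ meets $\Omega_i$ in an arc joining the two sides of the surface. Let $F$ be the result of $\partial$-compressing $S_y\cup R$ along $\delta$. Then $S_y\cup R$ is recovered from $F$ by adding a kink.

It remains to show that $F\approx S_x\cup R$. Take the ball below the projection sphere, add the crossing ball at $c$, delete the other crossing balls, and drill out the underpass at $c$. This gives a solid torus $W$, whose first homology is generated by a meridian of the underpass. The two surfaces agree outside $W$ and the drilled tube, and each meets $W$ in disjoint disks. The boundaries of these disks agree except on the annulus around the underpass, which each surface crosses once. Since all these boundaries are null-homologous in $W$, the two arcs in this annulus are isotopic relative to their endpoints. Since $W$ is irreducible, the two systems of disks are isotopic too.
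\end{proof}

Fix integers $t_i$ with the same parities as the slopes of the surfaces $S_x\cup R$. Let $F(x)$ be the surface with slopes $t_i$ that is obtained from $S_x\cup R$ by adding as few kinks as possible.

\begin{prop}\label{P:Step}
Let $x$ and $y$ differ at one crossing. If $\chi(F(x))=\chi(F(y))$, then $F(x)\approx F(y)$. Otherwise, the surface with smaller $\chi$ has a compressing disk in $X$ with nonseparating boundary.
\end{prop}

\begin{proof}
Changing one smoothing changes the number of circles by one, so we may assume that Proposition \ref{P:Switch} applies. Say that its kink is positive; the other case is symmetric. Let $s_i$ be the slope of $S_x\cup R$ on $L_i$. If $t_i>s_i$, then this kink is one of those that we add to form $F(x)$, and $F(y)\approx F(x)$.

If $t_i\leq s_i$, then $\chi(F(y))=\chi(F(x))-2$, and in $F(y)$ the positive kink is followed by a negative one. By uniqueness of the negative kink, we may take its band to be dual to the band of the positive kink. A band followed by its dual forms a tube, with both feet on a collar of $L_i$. A meridian disk of this tube is the required disk. Further kinks are added in a thinner collar and miss it.
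\end{proof}

\subsection{Trapping kinks}

We now give ways to simplify an arbitrary spanning surface $\Sigma$. A new surface is {\bf near} a set if it can be constructed within any prescribed neighborhood of that set.

\begin{prop}\label{P:Arc}
Let $\Sigma$ span $L$, with slope $s$ on $L_i$. Let $C$ be an annulus in the exterior, transverse to $\Sigma$, with a boundary circle $\partial_0C\subset\partial\nu L_i$ of integer slope $r$ that meets $\Sigma$ in $|s-r|$ points. Suppose that an arc of $\Sigma\cap C$ has both ends on $\partial_0C$. Then there is a spanning surface $\Sigma'$ with $\chi(\Sigma')\geq\chi(\Sigma)+1$, whose slope on $L_i$ is closer to $r$ by $2$ and whose other slopes are unchanged. It is near the union of $\Sigma$ with a disk in $C$ that misses the other circle of $\partial C$.
\end{prop}

\begin{proof}
An outermost such arc cuts a disk from $C$. Surger away the circles of intersection in this disk, and then $\partial$-compress along it. The boundary of $\Sigma$ is surgered along an arc $\beta\subset\partial_0C$ between consecutive points of intersection. Since both curves have integer slope, $\beta$ forms a meridian with an arc $\kappa\subset\partial\Sigma$. The new boundary runs twice along $\beta$ and backward along $\kappa$, so its class changes by two meridians. It meets $\partial_0C$ in two fewer points.
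\end{proof}

\begin{prop}\label{P:Torus}
Let $\Sigma$ span $L$, and let $Y\subset S^3$ be a compact region bounded by a torus $T$ that misses $L$. Suppose that:
\begin{enumerate}
\item every curve on $T$ has even total linking number with $L$;
\item $T$ is incompressible in $Y\setminus L$; and
\item no component of $L\cap Y$ bounds a disk whose interior misses $L$.
\end{enumerate}
Then $L\setminus Y$ has a spanning surface $\Sigma'$ near $\Sigma\cup T$ that misses $Y$, agrees with $\Sigma$ along $L\setminus Y$, and has $\chi(\Sigma')\geq\chi(\Sigma)$.
\end{prop}

\begin{proof}
Surger away the trivial circles of $\Sigma\cap T$. By (1), an even number of circles remain.

Suppose that some piece of $\Sigma$ outside $Y$ is a disk $D$ with $\partial D\subset T$. Then $Y\cup\nu D$ is bounded by a sphere. Surger $\Sigma$ off this sphere, and discard the components inside $Y\cup\nu D$. By (3), they have $\chi\leq0$.

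Suppose that there is no such disk. By (2) and (3), $\chi(\Sigma\cap Y)\leq0$. Delete $\Sigma\cap Y$, join the circles in adjacent pairs by annuli of $T$, and push these off $Y$. Any closed component that arises is assembled from pieces with $\chi\leq0$, so discarding it does not decrease $\chi$.
\end{proof}

Call a band $\beta$ attached to a link {\bf knotted} if there is a ball $Q$, missing that link, which meets $\beta$ in one rectangle whose core is a knotted arc in $Q$. Tying knots in bands is a classical way to constrain spanning surfaces. We use it in the following form.

\begin{prop}\label{P:Band}
Let $L'$ be obtained from $L$ by surgery along a knotted band $\beta$ that joins distinct components. If $\Sigma'$ spans $L'$, then $L$ has a spanning surface $\Sigma$ near $\Sigma'\cup\beta\cup Q$ with $\chi(\Sigma)\geq\chi(\Sigma')+1$. The slopes at $\beta$ are related by \eqref{E:Add}, and the other slopes are equal.
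\end{prop}

\begin{proof}
Drill a neighborhood of $\beta\cap Q$ out of $Q$, leaving a nontrivial knot exterior $Y$. A cross-sectional disk $\Delta$ of the hole meets $L'$ twice, and $\partial\Delta$ generates $H_1(Y)$. So Proposition \ref{P:Torus} lets us assume that $\Sigma'$ misses $Y$. Now $\Sigma'\cap\Delta$ consists of circles and one arc, which joins the two points of $L'\cap\Delta$. All such arcs are isotopic in $\Delta$. After an isotopy near $\Delta$, therefore, $\Sigma'$ contains a short segment of $\beta$. Delete that segment, and retract the two stubs along $\beta$.
\end{proof}

The next device plays the role of Kindred's plumbed annuli.

\begin{definition}
Let $F$ span $L$ with slopes $t_i$. Choose a copy $U_i$ of $L_i$ in the interior of $N_i$, parallel to $L_i$ with slope $t_i$ and disjoint from $F$. A {\bf pin} for $L_i$ is a thin M\"obius band $B_i$ with core $U_i$.
\end{definition}

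\begin{prop}\label{P:Pin}
Suppose that every component of $L$ has nonzero linking number with some other component. If $\Sigma^+$ spans $L\cup\bigcup_i\partial B_i$, then $L$ has a spanning surface $\Sigma$ near $\Sigma^+\cup N$, with slopes $t_i$ and with $\chi(\Sigma)\geq\chi(\Sigma^+)$.
\end{prop}

\begin{proof}
Apply Proposition \ref{P:Torus} in turn to thin solid tori $\nu U_i$ that contain the pins in their interiors. Condition (1) holds because $F$ and the remaining pins form a spanning surface that misses $\partial\nu U_i$. Condition (2) holds because a meridian of $U_i$ links $\partial B_i$ twice. Condition (3) holds because $\lk(\partial B_i,L_j)=\pm2\lk(L_i,L_j)$ for $j\neq i$.

We obtain a spanning surface for $L$ that misses every $U_i$. If its slope on $L_i$ is not $t_i$, then it meets the annulus between $L_i$ and $U_i$ in arcs, all of which have both ends at $L_i$. Apply Proposition \ref{P:Arc}. The result still misses every $U_j$, so we may repeat this until the slopes are $t_i$.
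\end{proof}

\subsection{Two examples}

Our construction uses only Hopf links and $(2,n)$ torus knots. The first two bounds below are in the spirit of \cite{bw,ht,ak}; we include direct proofs.

\begin{prop}\label{P:Hopf}
If $\Sigma$ spans the Hopf link with slopes $a,b$, then for some $\varepsilon=\pm1$,
\[-\chi(\Sigma)\geq\tfrac12|a-\varepsilon|+\tfrac12|b-\varepsilon|.\]
\end{prop}

\begin{proof}
No component of $\Sigma$ is a disk, so $\chi(\Sigma)\leq0$. A curve that misses $\Sigma$ links $\partial\Sigma$ evenly, so $a$ and $b$ are odd. Take a counterexample with $\chi$ maximal. Proposition \ref{P:Arc} cannot apply, since it would produce another counterexample.

The punctured disk bounded by the first component is an annulus whose boundary circles meet $\Sigma$ in $|a|$ points and in one point. Hence $|a|=1$, and likewise $|b|=1$. The Hopf band with slopes $(1,1)$ gives $|a-1|=|b-1|$ in the same way. Thus $a=b=\pm1$, and the inequality holds after all.
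\end{proof}

For odd $n\geq3$, let $\Gamma_n$ be the $(2,n)$ torus knot, with handedness chosen so that its M\"obius band has slope $2n$.

\begin{prop}\label{P:TorusKnot}
If $\Sigma$ spans $\Gamma_n$ with slope $s$, then
\[-\chi(\Sigma)\geq f(s):=\min\left\{\tfrac12|s-2n|,\ n-2+\tfrac12|s|\right\}.\]
\end{prop}

\begin{proof}
Again $\chi(\Sigma)\leq0$. Take a counterexample with $\chi$ maximal, so that $m=|s-2n|>0$. Let $C$ be the part of the Heegaard torus in the knot exterior. Its boundary slope is $2n$. After surgering away trivial circles, Proposition \ref{P:Arc} shows that $\Sigma\cap C$ consists of $m$ spanning arcs of $C$.

The annulus $C$ cuts the exterior into two solid tori, and cuts $\Sigma$ into $\Sigma_1$ and $\Sigma_2$. Each boundary circle of $\Sigma_j$ crosses the core of $C$, always in the same direction. So the disk components are meridian disks, and there are at most $m/2$ on one side and $m/n$ on the other. Also $\chi(\Sigma)=\chi(\Sigma_1)+\chi(\Sigma_2)-m$. If either side has no disks, then $-\chi(\Sigma)\geq m/2$.

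Otherwise all the boundary circles are meridians. Replace $\Sigma_1$ and $\Sigma_2$ by meridian disks; this does not decrease $\chi$. An orientation of the core of $C$ coorients the resulting surface, so it is a Seifert surface. Thus $s=0$, $m=2n$, and $-\chi(\Sigma)\geq n-2$. In both cases $\Sigma$ is not a counterexample.
\end{proof}

The two terms in $f$ correspond to the M\"obius band and the Seifert surface. Which of them governs $\Sigma$ can be read from its intersection with a single torus.

\begin{prop}\label{P:Read}
Let $\Sigma$ span $\Gamma_n$ with slope $s$. Let $T$ bound a solid torus with core $\Gamma_n$ and be transverse to $\Sigma$, and let $\sigma\in\mathbb{Q}$ be the slope of $\Sigma\cap T$. Then
\[-\chi(\Sigma)\geq\begin{cases}n-2+s/2&\text{if }\sigma<1,\\ n-s/2&\text{if }\sigma\geq1.\end{cases}\]
\end{prop}

\begin{proof}
Fill the region between $T$ and $\partial\nu\Gamma_n$ with parallel tori, in Morse position with respect to $\Sigma$. A meridian meets $\Sigma$ an odd number of times and a preferred longitude an even number of times. So on each regular level, $\Sigma$ has a slope $p/q$ with $p$ even and $q>0$ odd. Let $\rho$ be the even integer with $|\sigma-\rho|<1$.

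Suppose that the slope changes between $p/q$ and $p'/q'$ at a saddle, and that $p/q<m<p'/q'$ for an odd integer $m$. By Proposition \ref{P:Saddle},
\[2=p'q-pq'=q(p'-mq')+q'(mq-p),\]
so the two slopes are $m-1$ and $m+1$. Since the slopes run from $\sigma$ to $s$, some regular level $T'$ has slope $\rho$, and the slope changes at least $|s-\rho|/2$ times between $T'$ and the knot.

Surger away the trivial circles of $\Sigma\cap T'$. The part of $\Sigma$ inside $T'$ contains $|s-\rho|/2$ disjoint M\"obius bands with holes. None of them was discarded, since closed surfaces in $S^3$ are orientable. Essential curves on the levels are nontrivial in the knot group, so the complementary pieces are not disks. Thus the inside part has $\chi\leq-|s-\rho|/2$.

The outside part has no disk components, and has an odd number of boundary circles of slope $\rho$. Join all but one of them in adjacent pairs by annuli, and discard closed components, which have $\chi\leq0$. The result extends to a spanning surface of slope $\rho$. By Proposition \ref{P:TorusKnot},
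\[-\chi(\Sigma)\geq f(\rho)+\tfrac12|s-\rho|.\]
If $\sigma<1$, then $\rho\leq0$ and $f(\rho)=n-2+|\rho|/2$. Otherwise $\rho\geq2$ and $f(\rho)=|\rho-2n|/2$. The triangle inequality completes the proof.
\end{proof}

\section{The complexity of geometric essentiality}\label{S:Main}

\begin{theorem}\label{T:Main}
It is PSPACE-hard to decide whether a spanning surface for a knot in $S^3$ is geometrically incompressible. It is also PSPACE-hard to decide whether it is geometrically essential.
\end{theorem}

\begin{proof}
By Theorem \ref{T:GKMP} and Proposition \ref{P:SAT}, it is PSPACE-hard to decide whether an independent set $I$ is augmentable. The next proposition gives a surface $F_I$ that is compressible if $I$ is augmentable, and geometrically essential if it is not. Since PSPACE is closed under complements, both claims follow.
\end{proof}

\begin{prop}\label{P:Main}
Let $G$ be a graph without isolated vertices. There are a knot $K$, a union $\T$ of disjoint tori in its exterior, and a spanning surface $F_I$ of $K$ for each independent set $I$, each constructible in polynomial time, such that:
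\begin{enumerate}
\item If $I$ slides to $I'$, then an ambient isotopy that fixes a neighborhood of $K$ takes $F_I$ to $F_{I'}$.
\item If $I$ is not maximal, then $F_I$ has a compressing disk.
\item If $F_I$ is not geometrically essential, then $I$ is augmentable.
\item If $\T$ cuts a compressing disk for $F_I$ into subdisks of height at most $h$, then at most $2(h+1)\beta_1(F_I)$ slides take $I$ to a non-maximal set.
\end{enumerate}
\end{prop}

The proof occupies the next four subsections.

\subsection{The construction}

Write $G=(V,E)$, and fix an odd $n\geq3$ that is at least the maximum degree. For each vertex $v$, take a copy $\Lambda_v$ of $\Gamma_n$ with its standard $n$-crossing diagram. For each incident pair $v\in e$, take a Hopf link $H_{v,e}$ with its 2-crossing diagram and with ordered components. Call these links {\bf blocks}. Place them, with their state surfaces, in disjoint round balls centered on the projection sphere. Their union is a split link $\Lambda$.

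Attach a union $R$ of $3|E|$ disjoint knotted bands from above, with their knots outside these balls. For each $v\in e$, one band joins $\Lambda_v$ to the first component of $H_{v,e}$. For each edge $e=uv$, one band joins the second components of $H_{u,e}$ and $H_{v,e}$. The resulting link $L$ has $\ell=|V|+|E|$ components, denoted $L_v$ and $L_e$, and $\lk(L_v,L_e)=\pm1$ when $v\in e$. Each component of $L$ uses at most one component of each block. So the linking numbers in \eqref{E:Add} vanish, and slopes add along $R$.

Arrange that the bands at $\Lambda_v$ leave its ball alongside a single vertical arc. From a slightly smaller ball, drill out a neighborhood of $\Lambda_v$ and this arc, wide enough to contain the bands. What remains is a copy of the exterior of $\Lambda_v$. Its boundary $T_v$ misses $L\cup R$, and on its other side $T_v$ bounds a solid torus with core $\Lambda_v$. Put $\T=\bigcup_vT_v$, and choose $N=\nu L$ to miss $\T$.

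In each $N_i$, choose a slab along an edge of $R$, outside the balls. Join the slabs by a thickened tree above the projection sphere that otherwise misses $R$, $N$ and the balls. This gives a base $Z$. Prescribe the slopes
\[t_v=\deg v,\qquad t_e=0.\]
We check below that they have the right parities. Form the surfaces $F(x)$, arranged so that they all agree in $N$.

Now add a pin $B_i$ for each component of $L$. Inside $Z$, attach a union $R'$ of $2\ell-1$ knotted bands that join the $2\ell$ curves $L_i$ and $\partial B_i$ in the pattern of a tree, and that otherwise miss the surfaces. Then
\[\widehat F(x)=F(x)\cup\textstyle\bigcup_iB_i\cup R'\]
spans a knot $K$ that does not depend on $x$.

Label the smoothings in each block by $0$ and $1$, as follows. On $\Lambda_v$, the all-$0$ state gives the M\"obius band, of slope $2n$, and the all-$1$ state gives a Seifert surface, of slope $0$. On $H_{v,e}$, they give annuli of slopes $(1,1)$ and $(-1,-1)$, respectively. By Proposition \ref{P:Switch}, changing a $0$ to a $1$ changes only the slope of the component that passes under, and does so by $\pm2$. The totals just listed force each change to be $-2$. Let $m_i$ be the number of crossings labeled $1$ at which $L_i$ passes under. The slopes of $S_x\cup R$ are then $2n+\deg v-2m_v$ and $2-2m_e$, which have the parities of $t_v$ and $t_e$. Therefore
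\begin{equation}\label{E:Cost}
-\chi(F(x))=3|E|+\sum_{\text{blocks}}g+\sum_{v}|n-m_v|+\sum_e|1-m_e|.
\end{equation}
Here a block with $r$ crossings, of which $j$ are labeled $1$, contributes $g=j$ if $j<r$, and $g=r-2$ if $j=r$.

Given an independent set $I$, orient $G$ so that no edge points into $I$. Let $x_I$ be the state that is all-$1$ on $\Lambda_v$ for $v\in I$, all-$1$ on $H_{v,e}$ when $e$ points to $v$, and all-$0$ on the other blocks. Set $F_I=\widehat F(x_I)$. In this state $m_e=1$, $m_v=n$ for $v\in I$, and $m_v$ is the in-degree of $v$ for $v\notin I$. So \eqref{E:Cost} gives
\begin{equation}\label{E:FI}
-\chi(F_I)=c_G-2|I|,\qquad\text{where }c_G=n|V|+2|E|+2\ell-1.
\end{equation}

All of this can be drawn in a cubical grid in polynomial time. Put the blocks in a row, and give each band its own horizontal layer. Each kink, and each knot in a band, is a copy of a fixed local model. The collars and pins follow $L$ and make polynomially many turns around it.

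\subsection{From slides to isotopies}

\begin{proof}[Proof of Proposition \ref{P:Main}(1) and (2)]
By Proposition \ref{P:Step} and Remark \ref{R:Fix}, a change of one label that preserves \eqref{E:Cost} changes $\widehat F(x)$ by an ambient isotopy that fixes $N\cup Z$. Call such a change {\bf free}.

For an edge $e=uv$, record the labels at four crossings in this order: where $L_u$ passes under in $H_{u,e}$; where $L_e$ passes under in $H_{u,e}$; where $L_e$ passes under in $H_{v,e}$; and where $L_v$ passes under in $H_{v,e}$. Thus $1100$ means that $e$ points to $u$, and $0011$ means that it points to $v$.

First suppose that $u,v\notin I$. The sequence
\[1100\to1101\to1111\to1011\to0011\]
reverses $e$. The block terms in \eqref{E:Cost} change by $+1,-1,+1,-1$. Since $m_u,m_v\leq n$ throughout, the other terms change by $-1,+1,-1,+1$. So these changes are free. In particular, the choice of orientation does not affect $F_I$ up to isotopy.

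Next suppose that a token can slide from $u$ to $v$ along $e$. No other neighbor of $v$ lies in $I$, so we may reverse edges until only $e$ points to $v$. Then $m_v=1$ and $m_u=n$. Change the labels on $\Lambda_v$ to $1$, one at a time. Each of the first $n-1$ changes raises $g$ by $1$ and lowers $|n-m_v|$ by $1$. The last does the opposite, and leaves $m_v=n+1$. Now make the changes
\[0011\to0010\to0000\to0100\to1100.\]
Again the block terms change by $+1,-1,+1,-1$ and the others by $-1,+1,-1,+1$. We now have $m_v=n$ and $m_u=n+1$. Finally, change the labels on $\Lambda_u$ to $0$, which reverses what we did on $\Lambda_v$. All these changes are free, and they end at a state for the new independent set. This proves (1).

For (2), suppose that $v\notin I$ has no neighbor in $I$. Reverse edges until $m_v=0$, and then change the labels on $\Lambda_v$ to $1$. The first $n-1$ changes are free. The last lowers both $g$ and $|n-m_v|$. By Proposition \ref{P:Step}, the surface $F(x)$ just before this change has a compressing disk in $X$ with nonseparating boundary. This disk misses the pins and $R'$, so it compresses $\widehat F(x)$, which is isotopic to $F_I$.
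\end{proof}

\subsection{Reading a set of vertices from a surface}

Let $\Sigma$ be any spanning surface for $K$ that is transverse to $\T$. A meridian of $\Lambda_v$ on $T_v$ bounds a disk that meets $K$ in three points. So $\Sigma\cap T_v$ meets this meridian an odd number of times, and has a slope $\sigma_v\in\mathbb{Q}$ in the coordinates of $\Lambda_v$. Define
\[A(\Sigma)=\{v\in V:\sigma_v<1\}.\]
For $F_I$, the slope $\sigma_v$ is that of the state surface of $\Lambda_v$. It is $0$ if $v\in I$ and $2n$ otherwise, so $A(F_I)=I$.

\begin{prop}\label{P:Bound}
Every such $\Sigma$ satisfies $-\chi(\Sigma)\geq c_G-2\varphi(A(\Sigma))$.
\end{prop}

\begin{proof}
Write $A=A(\Sigma)$. Apply Proposition \ref{P:Band} to the bands of $R'$, then Proposition \ref{P:Pin}, and then Proposition \ref{P:Band} to the bands of $R$. Finally, surger along the spheres around the blocks. This leaves spanning surfaces $\Sigma_v$ for $\Lambda_v$, of slope $s_v$, and $\Sigma_{v,e}$ for $H_{v,e}$, of slopes $(a_{v,e},b_{v,e})$. They satisfy
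\begin{equation}\label{E:Split}
-\chi(\Sigma)\geq2\ell-1+3|E|-\sum_v\chi(\Sigma_v)-\sum_{v\in e}\chi(\Sigma_{v,e}).
\end{equation}
Since the pins force the slopes $t_i$ on $L$, we also have
\[s_v=\sum_{e\ni v}(1-a_{v,e}),\qquad b_{u,e}+b_{v,e}=0\quad\text{for }e=uv.\]

At each step, the new surface is near the union of the old one with a compact set that misses $\T$. Its curves on $T_v$ therefore lie in thin annuli around the old curves. Some of them are essential, because the meridian of $\Lambda_v$ on $T_v$ links each intermediate link oddly. Hence $\Sigma_v\cap T_v$ still has slope $\sigma_v$.

Put $\eta_v=1$ for $v\in A$ and $\eta_v=-1$ otherwise. By Proposition \ref{P:Read}, the last two terms of \eqref{E:Split} total at least
\[n|V|-2|A|+\sum_ew_e,\qquad\text{where }w_e=\sum_{v\in e}\left(-\chi(\Sigma_{v,e})+\eta_v\frac{1-a_{v,e}}2\right).\]
Fix $e=uv$, and let $\varepsilon_u,\varepsilon_v$ be the signs that Proposition \ref{P:Hopf} provides for $\Sigma_{u,e}$ and $\Sigma_{v,e}$. The triangle inequality and $b_{u,e}+b_{v,e}=0$ give
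\[w_e\geq\frac{|\varepsilon_u+\varepsilon_v|}2+\eta_u\frac{1-\varepsilon_u}2+\eta_v\frac{1-\varepsilon_v}2.\]
The right side is one of $1$, $\eta_u$, $\eta_v$ and $1+\eta_u+\eta_v$. So $w_e\geq-1$ always, and $w_e\geq1$ if $u,v\in A$. Thus $\sum_ew_e\geq2e(A)-|E|$. Substituting in \eqref{E:Split} proves the claim.
\end{proof}

\subsection{From disks to slides}

\begin{proof}[Proof of Proposition \ref{P:Main}(3) and (4)]
Let $D$ be a compressing disk for $F_I$, or a disk along which $F_I$ $\partial$-compresses to a spanning surface. Assume that $D$ is transverse to $\T$. If $D\cap\T$ contains an arc, choose an outermost subdisk $\delta$ that misses $\partial\nu K$. It is cut off by an arc in some $T_v$. Isotope the surface across $\delta$ and slightly past this arc. What remains of $D$ is a disk of the same kind for the new surface, with one arc fewer.

This push changes the curves on $T_v$ by one band surgery. It also adds parallel copies of any circles of $\delta\cap\T$, which are disjoint from the other curves and so do not affect slopes. Hence only $\sigma_v$ can change, and the set $A$ changes by at most one vertex.

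Repeat until no arcs remain. Every surface along the way has the Euler characteristic \eqref{E:FI}, so Proposition \ref{P:Bound} gives $\varphi(A)\geq|I|$ throughout. At the end, compress or $\partial$-compress along the remaining disk. Its boundary misses $\T$, so this changes no slope $\sigma_v$, and it increases $\chi$. Proposition \ref{P:Bound} now shows that the final set has $\varphi(A)>|I|$. By Proposition \ref{P:Forest}, $I$ is augmentable, and the number of slides needed is at most the number of pushes that change a slope. This proves (3).

For (4), make the pushes in order of height. At each height, first push the subdisks that abut their arcs from inside the knot exteriors bounded by $\T$, and then the others. This gives at most $2(h+1)$ batches.

Within one batch, all the pushes go into a collar on one side of $\T$. Choose this collar so that the surface and the disk are products in it, and make each push shallower than the one before. At the end of the batch, the part of the surface in the collar contains the trace of the whole sequence of band surgeries. By Proposition \ref{P:Saddle}, it contains disjoint M\"obius bands, one for each change of slope. A surface homeomorphic to $F_I$ contains at most $\beta_1(F_I)$ disjoint M\"obius bands, since their cores are independent in mod $2$ homology. So each batch changes a slope at most $\beta_1(F_I)$ times.
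\end{proof}

\subsection{An example and a bound on height}

\begin{example}\label{Ex:K23}
Let $G=K_{2,3}$, with parts $I$ of size two and $I'$ of size three. The set $I$ is maximal and admits no slides. So $F_I$ is geometrically essential, although $F_{I'}$ has the same slope and larger Euler characteristic. If we delete one edge of $G$, then two slides take $I$ into $I'$, and the corresponding surface $F_I$ compresses.
\end{example}

\begin{theorem}\label{T:Height}
For each even $p\geq2$ there are a knot, a geometrically compressible spanning surface $F$, and a union $\T$ of disjoint tori in the knot exterior, all of size polynomial in $p$, such that $\T$ cuts every compressing disk for $F$ that is transverse to it into subdisks of which one has height at least $2^{p/2}/(2\beta_1(F))-1$.
\end{theorem}

\begin{proof}
Let $a,b$ be the ends of the path in Theorem \ref{T:GKMP}. By Proposition \ref{P:SAT}, $I_a$ is augmentable, but at least $2^{p/2}$ slides are required. Apply Proposition \ref{P:Main} with $F=F_{I_a}$.
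\end{proof}

\section{Isotopy of closed surfaces}\label{S:Isotopy}

The boundary of a regular neighborhood of a spanning surface $F$ need not remember $F$, because a handlebody has many $I$-bundle structures. We correct this by attaching a rigid piece along the knot.

Fix a solid torus and a longitudinal annulus $C$ in its boundary. By a theorem of Myers \cite[Theorem 1.1]{myers}, the solid torus contains a properly embedded arc, with ends off $C$, whose exterior $M_0$ has the following properties. It is irreducible, its boundary is incompressible, and every properly embedded incompressible annulus in it is $\partial$-parallel. Note that $\partial M_0$ has genus two.

Let $F$ span a knot $K$, and let $W_F$ be a regular neighborhood of $F$ in the knot exterior. This is an $I$-bundle over $F$ that meets $\nu K$ in a longitudinal annulus. Identify $\nu K$ with our fixed solid torus, so that this annulus is $C$, and put
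\[M_F=W_F\cup_CM_0\subset S^3.\]
Then $\partial M_F$ is a closed connected surface.

\begin{theorem}\label{T:Isotopy}
It is PSPACE-hard to decide whether two closed connected surfaces in $S^3$ are ambient isotopic. The same holds for two spanning surfaces of a knot.
\end{theorem}

\begin{proof}
Given a formula and satisfying assignments $a,b$, use Propositions \ref{P:SAT} and \ref{P:Main} to form $F=F_{I_a}$ and $F'=F_{I_b}$. Both have $\beta_1\geq2$, since they contain the pins, and $F'$ is compressible. If $a$ and $b$ are connected in the solution graph, then an ambient isotopy that fixes $\nu K$ takes $F$ to $F'$. If they are not, then $F$ is geometrically incompressible, so no homeomorphism of $S^3$ takes $F$ to $F'$. This proves the second statement.

Now form $M_F$ and $M_{F'}$, using the same copy of $M_0$. Since $M_0$ is fixed, this takes polynomial time. If $a$ and $b$ are connected, then $\partial M_F$ and $\partial M_{F'}$ are ambient isotopic.

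Conversely, suppose that a homeomorphism of $S^3$ takes $\partial M_F$ to $\partial M_{F'}$. By Proposition \ref{P:Rigid} below, $\partial M_F$ is incompressible in $M_F$. On the other hand, a compressing disk for $F'$ compresses $\partial M_{F'}$ to the outside. So the homeomorphism takes $M_F$ to $M_{F'}$. By the same proposition, it can be isotoped to take $F$ to $F'$. Thus $F$ is compressible, and $a$ and $b$ are connected.
\end{proof}

\begin{prop}\label{P:Rigid}
Let $F$ and $F'$ span knots and have $\beta_1\geq2$. Then $M_F$ has incompressible boundary, and $W_F$ is $\pi_1$-injective in it. Every homeomorphism $M_F\to M_{F'}$ is isotopic to one that takes $F\cap W_F$ to $F'\cap W_{F'}$.
\end{prop}

\begin{proof}
Write $W=W_F$. Both $W$ and $M_0$ are irreducible, and $C$ is $\pi_1$-injective in each. So $M_F$ is irreducible, and both pieces are $\pi_1$-injective in it.

Every properly embedded disk in $M_0$ has inessential boundary. The same holds for a disk in $W$ that meets $C$ in at most one arc. Indeed, $\partial W\setminus C$ is $\pi_1$-injective in $W$, which settles the matter unless the arc crosses $C$. In that case, the frontier of a neighborhood of the disk and $C$ is a disk that misses $C$. Its boundary is inessential, so $\partial W$ is a torus, contrary to $\beta_1(F)\geq2$. In particular, $C$ is essential in $M_F$, that is, incompressible and $\partial$-incompressible.

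Let $S$ be a compressing disk for $\partial M_F$ or an essential annulus in $M_F$. Isotope it to minimize first $|\partial S\cap\partial C|$ and then $|S\cap C|$. There are no trivial circles of intersection. No arc of intersection cuts a disk from $S$: by the previous paragraph, an outermost such disk would yield a bigon between $\partial S$ and $\partial C$ in $\partial M_F$. If $S$ is a disk, it therefore misses $C$, and its boundary is inessential after all. So $\partial M_F$ is incompressible.

Now let $S$ be an annulus. Any arcs of $S\cap C$ cross $S$, and they also cross $C$ because $S$ is $\partial$-incompressible. A component of $S\cap M_0$ would then be a disk, and its inessential boundary would again yield a bigon. If $S\cap C$ consists of circles, then the components of $S\cap M_0$ are $\partial$-parallel annuli, and an outermost one can be pushed across $C$. Hence $S$ misses $C$. If $S$ lies in $M_0$, then it is parallel to an annulus in $\partial M_0$. That annulus must contain $C$, so $S$ is isotopic to $C$.

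Let $\psi:M_F\to M_{F'}$ be a homeomorphism, and use primes for the pieces of $M_{F'}$. By the above, we may isotope $\psi$ so that $\psi(C)$ misses $M_0'$. Then $M_0'$ lies in $\psi(W)$ or in $\psi(M_0)$. The group $\pi_1(M_0')$ contains a closed surface group and injects in $\pi_1(M_{F'})$, whereas $\pi_1(W)$ is free. So $M_0'\subset\psi(M_0)$. Thus $\psi^{-1}(C')$ is an essential annulus that lies in $M_0$, and it is isotopic to $C$.

After a further isotopy, $\psi$ takes $(W,C)$ to $(W',C')$. A homeomorphism between $I$-bundles over surfaces of negative Euler characteristic that preserves the vertical boundary is isotopic, through such homeomorphisms, to a fiber-preserving one \cite[\S5]{johannson}. An isotopy along the fibers then makes it preserve the midsurfaces.
\end{proof}

We end with two questions.

\begin{question}
Do the problems in Theorems \ref{T:Main} and \ref{T:Isotopy} lie in PSPACE?
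\end{question}

\begin{question}
Our construction relies on knotted bands and on tori in the knot exterior. Does Theorem \ref{T:Main} remain true for checkerboard surfaces, or for spanning surfaces of hyperbolic knots?
\end{question}

\end{document}
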